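\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}

\numberwithin{equation}{section}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\ta}{\widetilde{\alpha}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Spectrum, Thom Stratifications and Transversal Sections]
{Spectrum, Thom Stratifications and Transversal Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

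\begin{abstract}
We prove that the spectrum is constant along any stratum of a Thom stratification having codimension at most one in the critical locus, and that this fails in codimension two. The proof rests on a non-splitting theorem for critical loci of arbitrary dimension. We also show that the multiplier ideals of a reduced subvariety need not commute with restriction to a section transversal to a Whitney stratification. This settles two questions of Dimca, Maisonobe, Saito and Torrelli.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a non-constant holomorphic function on a connected complex manifold $X$ of dimension $n$. Set $D=f^{-1}(0)$, and let $\Sigma$ be the set of points of $D$ where $df$ vanishes. We begin by recalling what is known about the variation of the Steenbrink spectrum $\Sp(f,x)$ with the point $x\in D$.

For a family of isolated singularities, the constancy of the Milnor number is equivalent to Thom's $a_f$-condition along the parameter space, see \cite{LS}, \cite{Ma}. By Varchenko \cite{Va}, it implies the constancy of the spectrum. For arbitrary singularities, Dimca, Maisonobe, Saito and Torrelli \cite{DMST} proved that the spectrum is constant along the strata of a Whitney stratification of $D$. They also proved the formula
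\begin{equation} \label{eq=res}
i_T^*\I(\alpha D)=\I(\alpha(D\cap T))
\end{equation}
for the multiplier ideals, where $i_T:T\to X$ is the inclusion of a submanifold transversal to these strata. They left two questions open.

\medskip
\noindent (Q1) Is the spectrum constant along the strata if one assumes only the $a_f$-condition?

\noindent (Q2) Does \eqref{eq=res} hold for a reduced subvariety of any codimension, when $T$ is transversal to a Whitney stratification of it?
\medskip

We answer both questions, and find in each case the exact range of dimensions in which the answer is positive. A stratification satisfying the $a_f$-condition will be called a Thom stratification, see Definition \ref{def1}. Its strata are connected by convention.

\begin{thm} \label{thm=1}
Let $S$ be a stratum of a Thom stratification of $f$.

\medskip
\noindent (i) The jumping numbers of $D$ at $x$ and the minimal exponent of $f$ at $x$ do not depend on $x\in S$.

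\medskip
\noindent (ii) Assume $\dim_x\Sigma\le\dim S+1$ for all $x\in S$. Then the cohomology groups of the Milnor fibers of $f$ form local systems on $S$. Moreover $\Sp(f,x)$ and $\Sp(f|_T,x)$ do not depend on $x\in S$, where $T$ is a transversal slice to $S$ at $x$.
\end{thm}

Varchenko's theorem is the case $\Sigma=S$ of (ii). When $D$ is reduced we have $\dim\Sigma\le n-2$, and we get the following.

\begin{cor} \label{cor1}
If $D$ is reduced, the spectrum is constant along every Thom stratum of codimension at most $3$ in $X$. In particular, (Q1) has a positive answer for reduced hypersurfaces when $n\le 4$.
\end{cor}

Theorem \ref{thm=1} (ii) does not follow from an estimate of the characteristic variety. Indeed, Remark 4.7 of \cite{DMST} gives a perverse sheaf on a surface which satisfies the same estimate as the vanishing cycles, and which is not locally constant along a one-dimensional stratum. What we have to show is that the critical locus of a nearby slice acquires neither a loop nor a new connected component. In the study of families with one-dimensional critical sets in \cite{FB2}, the topological triviality of these sets is part of the hypothesis. Here it is deduced from the $a_f$-condition.

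The main tool is the next result. Write the characteristic variety of the vanishing cycle module as a union of conormal spaces of irreducible subvarieties
\begin{equation} \label{eq=cv}
CV(\phi_f\OO_X)=\bigcup_j\overline{T^*_{(Z_j)_{reg}}X}.
\end{equation}
The irreducible components of $\Sigma$ are among the $Z_j$. We call the other $Z_j$ {\it embedded}, and denote by $\Sigma^\circ\subset\Sigma$ the complement of their union.

\begin{thm} \label{thm=2}
(i) Divide the irreducible components of a germ $(\Sigma,x)$ into two non-empty disjoint families, with unions $\Sigma'$ and $\Sigma''$. Then $\Sigma'\cap\Sigma''$ contains an irreducible component of one of the germs $(Z_j,x)$.

\medskip
\noindent (ii) The reduced space $\Sigma^\circ$ is normal and has rational singularities. It is smooth in codimension two, and smooth at every point where it is a complete intersection.
\end{thm}

If $\dim\Sigma=1$, a point belongs to $\Sigma^\circ$ exactly when the generic polar curve is empty there. In that case (ii) is the non-splitting theorem of Gabrielov, Lazzeri and L\^e, see \cite{Le}. A different extension of that theorem, based on the lowest Betti number of the Milnor fiber, is due to L\^e and Massey \cite{LM}. Our proof uses the Cohen--Macaulay property of the Hodge filtration, as \cite{DMST} does, together with M.~Saito's microlocal $V$-filtration. We have not been able to decide whether $\Sigma^\circ$ is always smooth.

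The last result shows that the bounds in Theorem \ref{thm=1} (ii) and Corollary \ref{cor1} are optimal, and answers (Q2).

\begin{thm} \label{thm=3}
(i) Let $n\ge 5$ and $1\le d\le n-4$. There are a reduced polynomial $f$ on $\C^n$ with $\dim\Sigma=d+2$ and a $d$-dimensional stratum of a Thom stratification of $f$ along which the spectrum, the Euler characteristic of the Milnor fiber and the multiplicity are all non-constant.

\medskip
\noindent (ii) The answer to (Q2) is positive for $n\le 3$. It is negative for $n\ge 4$, even when the subvariety and its section are reduced complete intersections of codimension two.
\end{thm}

The equations used for Theorem \ref{thm=3} are not new. Those in (i) come from Perazzo's cubic, and their Thom stratifications were considered by Grigoriev and Milman \cite{GM} in connection with the non-existence of a coarsest one. Those in (ii) describe Teissier's degeneration of a plane branch to a monomial curve \cite{Te}. The log canonical thresholds of such monomial curves were computed by Mourtada, Veys and Vos \cite{MVV}. We verify directly all the properties that we need.

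\section{Basic facts on vanishing cycles}

\subsection{Thom stratifications}
A stratification of $D$ is a locally finite partition into connected complex submanifolds $S$ such that $\overline S$ and $\overline S\setminus S$ are analytic and $\overline S$ is a union of strata. We denote by $\Lambda\subset T^*X$ the union of the conormal bundles of the strata. Let $W_0$ be the part lying over $D$ of the closure of the set of covectors $\lambda\,df(z)$, with $z\notin D$ and $\lambda\in\C$.

\begin{definition} \label{def1}
The stratification is a Thom stratification of $f$ if $\Lambda$ is closed and $W_0\subset\Lambda$.
\end{definition}

The first requirement is Whitney's condition (a). Together they form the $a_f$-condition of \cite{DMST}, Definition 2.14.

Let $K=\phi_f\Q_X$, so that $H^j(K_z)=\tH^j(F_z,\Q)$ is the reduced cohomology of the Milnor fiber at $z$. By \cite{Gi} and \cite{BMM} we have $CV(\psi_f\OO_X)=W_0$ and $CV(\OO_X(*D))=T_X^*X\cup W_0$. As $\phi_f\OO_X$ is a quotient of $\psi_f\OO_X$, a Thom stratification satisfies
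\begin{equation} \label{eq=ss}
SS(K)=CV(\phi_f\OO_X)\subset W_0\subset\Lambda,
\end{equation}
where $SS$ denotes the micro-support.

\begin{lem} \label{lem1}
For a Thom stratification, the projection to $X$ of any irreducible component of $W_0$ is the closure of a stratum. In particular this applies to the $Z_j$, and $\Sigma$ is a union of strata.
\end{lem}

\begin{proof}
The component is the conormal space of its projection $Z$. Some stratum $S$ contains a dense open subset of $Z$, and then $Z\subset\overline S$. At a general point of $Z$, the conormal space of $Z$ lies in that of $S$, so $\dim S\le\dim Z$. Since $\overline S$ is irreducible, $Z=\overline S$.
\end{proof}

Let $h$ be the monodromy of $K$. By A'Campo \cite{AC}, the Lefschetz number of the Milnor monodromy vanishes at every $z\in\Sigma$. In other words, the alternating trace of $h$ on $K_z$ is $-1$. Additivity over the cells of a triangulation then gives
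\begin{equation} \label{eq=trace}
\tr(h,R\Gamma(C,K))=-\chi(C)
\end{equation}
for every compact subanalytic subset $C\subset\Sigma$.

Recall also that $\Sp(f,x)=\sum_\alpha m_\alpha t^\alpha$, where $m_\alpha$ is the sum over $j$ of the numbers $(-1)^{j-n+1}\dim\Gr_F^{[n-\alpha]}\tH^j(F_x,\C)_{\exp(-2\pi i\alpha)}$, see \cite{St}. Its value at $t=1$ is therefore $(-1)^{n-1}(\chi(F_x)-1)$.

\subsection{The microlocal V-filtration} \label{micro}
All the sheaves below are restricted to $D$. Let $B_f=\OO_X[\partial_t]\delta$ be the direct image of $\OO_X$ under the graph embedding. Its Kashiwara--Malgrange filtration $V$ is indexed so that $\partial_tt-\alpha$ is nilpotent on $\Gr_V^\alpha B_f$. Set
$$\tB_f=\OO_X[\partial_t,\partial_t^{-1}]\delta,\qquad F_p\tB_f=\bigoplus_{j\le p}\OO_X\partial_t^j\delta .$$
In \cite{S4}, Section 2, Saito extends $V$ to a decreasing filtration of $\tB_f$ by $\D_X[\partial_tt]$-submodules. Its jumps lie locally in $\frac1e\Z$ for some integer $e$, and $\delta\in V^{>0}\tB_f$. Put $N^\alpha=\Gr_V^\alpha\tB_f$. We use the following results of that paper.

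\begin{enumerate}
\item The operator $\partial_tt-\alpha$ is nilpotent on $N^\alpha$.
\item The map $\partial_t^k:F_pV^\alpha\tB_f\to F_{p+k}V^{\alpha-k}\tB_f$ is bijective for all $k\in\Z$.
\item For $\alpha<1$ one has $(N^\alpha,F)=(\Gr_V^\alpha B_f,F)$. Hence every $(N^\alpha,F)$ is, up to a shift of $F$, an eigenspace of the mixed Hodge module $\phi_f\OO_X$.
\item The minimal exponent of $f$ at $z$ is $\ta_z=\sup\{\alpha\mid\delta\in V^\alpha\tB_{f,z}\}$. It is at most $n/2$ for $z\in\Sigma$, and it is infinite for $z\in D\setminus\Sigma$.
\end{enumerate}

Let $\tV^\alpha\OO_X$ be the image of $F_0V^\alpha\tB_f$ in $\Gr_0^F\tB_f=\OO_X$. By (2),
\begin{equation} \label{eq=gr}
\Gr^F_pN^\alpha\simeq\tV^{\alpha+p}\OO_X/\tV^{>\alpha+p}\OO_X.
\end{equation}
We also have
\begin{equation} \label{eq=unit}
\tV^\alpha\OO_{X,z}=\OO_{X,z}\iff\alpha\le\ta_z.
\end{equation}
Indeed, put $\beta=\ta_z$ and suppose $\alpha>\beta$. At $z$ we have $F_{-1}\tB_f\subset V^{\beta+1}\tB_f$. So an element of $F_0V^\alpha\tB_f$ with invertible leading coefficient would give $\delta\in V^{>\beta}\tB_f$, which is absurd. The converse is clear.

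\begin{lem} \label{lem2}
Let $(N,F)$ be a direct summand of a filtered $\D_X$-module underlying a mixed Hodge module, and let $x\in X$. Let $Y_1,\dots,Y_m$ be the irreducible components of the germs at $x$ of the subvarieties whose conormal spaces make up $CV(N)$.

\medskip
\noindent (i) The support of any germ of a section of $\Gr^F_pN$ at $x$ is a union of some of the $Y_i$.

\medskip
\noindent (ii) Let $(Z,x)$ be an analytic germ containing none of the $Y_i$. Then, at $x$, the module $N$ has no nonzero coherent $\D_X$-subquotient supported in $Z$, and $N/F_pN$ has no nonzero section supported in $Z$.
\end{lem}

\begin{proof}
The module $\Gr^FN$ is Cohen--Macaulay over $\Gr^F\D_X$ by \cite{S1}, Lemme 5.1.13. Hence it has no embedded primes, and the support of each of its submodules is a union of components of $CV(N)$. This gives (i).

A nonzero section of $N/F_pN$ has a nonzero symbol in some $\Gr^F_qN$, and its support contains that of the symbol. Moreover, the characteristic variety of a subquotient of $N$ is a union of components of $CV(N)$. This gives (ii).
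\end{proof}

\section{Proof of Theorem \ref{thm=2}}

\subsection{Proof of (i)}
Put $Z=\Sigma'\cap\Sigma''$, and suppose that $Z$ contains no component of any germ $(Z_j,x)$. We will construct a holomorphic function which takes both values $0$ and $1$ in every neighborhood of $x$.

The function $z\mapsto\ta_z$ takes finitely many values on $\Sigma$ near $x$. After shrinking $X$, we may assume that its minimum $\alpha'$ on $\Sigma'\setminus Z$ is attained at points arbitrarily close to $x$, and likewise for its minimum $\alpha''$ on $\Sigma''\setminus Z$. By symmetry we may assume $\alpha'\le\alpha''$. Set $N=N^{\alpha''}$.

Let $N'$ and $N''$ be the $\D_X$-submodules of sections of $N$ supported in $\Sigma'$ and $\Sigma''$ respectively. Both $N'\cap N''$ and $N/(N'+N'')$ are supported in $Z$. By Lemma \ref{lem2} (ii) we have
$$N=N'\oplus N''$$
near $x$.

The section $\delta$ belongs to $V^{\alpha''}\tB_f$ outside $\Sigma'$, but perhaps not along $\Sigma'$. To extend its class across $\Sigma'$, consider the polynomial
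$$b(s)=\prod_{\beta\in\frac1e\Z,\ 0<\beta<\alpha''}(s-\beta)^k.$$
For $k$ large we have $b(\partial_tt)\delta\in V^{\alpha''}\tB_f$ near $x$. Since $b(\alpha'')\ne0$, the operator $b(\partial_tt)$ is an automorphism of $N$. We can therefore define
$$v=b(\partial_tt)^{-1}\,[\,b(\partial_tt)\delta\,]\in N.$$
Let $v''$ be the component of $v$ in $N''$. Then
\begin{equation} \label{eq=v}
v''=[\delta]\ \text{ outside }\Sigma',\qquad v''=0\ \text{ outside }\Sigma''.
\end{equation}
In particular $v''\in F_0N$ outside $Z$. By Lemma \ref{lem2} (ii), we have $v''\in F_0N$ at $x$ as well. So $v''$ is represented near $x$ by a section
$$Q=g\delta+\sum_{j>0}g_j\partial_t^{-j}\delta\in F_0V^{\alpha''}\tB_f,\qquad g,g_j\in\OO_X.$$

Let $z\in\Sigma''\setminus Z$ be a point with $\ta_z=\alpha''$. By \eqref{eq=v} we have $Q-\delta\in F_0V^{>\alpha''}\tB_f$ at $z$, so that $g-1\in\tV^{>\alpha''}\OO_{X,z}$. This ideal is proper by \eqref{eq=unit}. Hence $g(z)=1$.

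Now let $z\in\Sigma'\setminus Z$ be a point with $\ta_z=\alpha'$. This time \eqref{eq=v} gives $g\in\tV^{>\alpha''}\OO_{X,z}$. This ideal is again proper, because $\alpha'\le\alpha''$. Hence $g(z)=0$.

Points of both kinds accumulate at $x$, which contradicts the continuity of $g$. \qed

\subsection{Proof of (ii)}
By (i), the space $\Sigma$ is irreducible at every point of $\Sigma^\circ$. Fix such a point $x$, and shrink $X$ so that $\Sigma$ is the only $Z_j$. We first prove that the singularities are rational. The argument follows the one used by Schnell and Yang \cite{SY} for centers of the minimal exponent.

Put $\alpha=\ta_x$ and $N=N^\alpha$. By \eqref{eq=gr} and \eqref{eq=unit}, near $x$ we have $F_{-1}N=0$, and $F_0N=\OO_X/\tV^{>\alpha}\OO_X$ is nonzero at $x$. The ideal of the reduced space $\Sigma$ maps $F_0N$ into $F_{-1}N$, see \cite{S1}, Lemme 3.2.6. On the other hand, the support of $F_0N$ is $\Sigma$ by Lemma \ref{lem2}. Therefore
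$$F_0N\simeq\OO_\Sigma.$$

The nonzero graded pieces of $N$ for the weight filtration have strict support $\Sigma$. Their subsheaves $F_0$ are torsion-free on $\Sigma$, and the ranks of these subsheaves add up to $1$. So $\OO_\Sigma$ is the lowest Hodge piece $S(M)$ of one of these pure modules $M$.

Let $\pi:Y\to\Sigma$ be a projective resolution. Let $M_Y$ be the pure Hodge module with strict support $Y$ which agrees generically with $M$. By \cite{S3} we have $R\pi_*S(M_Y)=S(M)$. A generator of $S(M)$ thus defines a morphism $\OO_Y\to S(M_Y)$, and the composition
$$\OO_\Sigma\to R\pi_*\OO_Y\to R\pi_*S(M_Y)\simeq\OO_\Sigma$$
is the identity. Since $\pi_*\OO_Y$ is torsion-free of rank one, $\Sigma$ is normal. By Kov\'acs' criterion \cite{Ko}, the existence of a left inverse to $\OO_\Sigma\to R\pi_*\OO_Y$ implies that the singularities are rational.

Now let $x$ be a general point of an irreducible component $R$ of the singular locus of $\Sigma^\circ$. Let $\Sigma_1$ be a general transversal slice of $\Sigma$ at $x$. It is a normal isolated singularity, and it is not smooth. Let $L$ be its complex link, that is, the compact Milnor fiber of a generic linear form $l$ on $\Sigma_1$. The conormal space of $R$ is not contained in $SS(K)$. Hence the normal Morse data of $K$ along $R$ vanish, which means that $K_x\simeq R\Gamma(L,K)$. From \eqref{eq=trace} we get
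$$\chi(L)=1.$$

If $\dim\Sigma_1=2$, then $L$ is a smoothing of the reduced singular curve $\Sigma_1\cap\{l=0\}$. By \cite{BG} we have $\chi(L)=1-\mu$ with $\mu>0$. If $\Sigma_1$ is a complete intersection, then $L$ is the Milnor fiber of a singular isolated complete intersection, and $\chi(L)=1\pm\mu$ with $\mu>0$, see \cite{Lo}. Both cases are therefore impossible. Since being a complete intersection is an open condition, this proves (ii). \qed

\section{Proof of Theorem \ref{thm=1}}

\subsection{Proof of (i)}
By \cite{BS}, for $0<\alpha\le1$ the quotient $\I((\alpha-\varepsilon)D)/\I(\alpha D)$ is the Hodge piece $\Gr_0^F\Gr_V^\alpha B_f$ of the nearby cycles. By Lemmas \ref{lem1} and \ref{lem2} (i), its support is a union of closures of strata, and hence a union of strata. The jumping numbers of a divisor are periodic, so they are constant along $S$.

In the same way, \eqref{eq=gr} shows that the support of $\tV^\alpha\OO_X/\tV^{>\alpha}\OO_X$ is a union of strata. By \eqref{eq=unit}, $\ta_x$ is the least $\alpha$ for which this support contains $x$. So it is constant along $S$. \qed

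\subsection{The local situation} \label{local}
We turn to (ii). By Lemma \ref{lem1} we may assume $S\subset\Sigma$, since otherwise $K$ vanishes on $S$. Put $d=\dim S$ and fix $x\in S$. We work in a neighborhood of $x$ which meets only strata whose closure contains $x$.

A stratum $S'\ne S$ in $\Sigma$ then satisfies $S\subset\overline{S'}\setminus S'$. So it has dimension $d+1$, and near $x$ its frontier is $S$. It follows that $\Sigma\setminus S$ is a manifold of dimension $d+1$, possibly empty, and that over it $\Lambda$ is its conormal bundle. By \eqref{eq=ss} and \cite{KS}, 5.4.4--5.4.5,
\begin{equation} \label{eq=loc}
K\text{ has locally constant cohomology on }\Sigma\setminus S.
\end{equation}

We claim that every irreducible component of the germ $(\Sigma,x)$ contains $(S,x)$. Otherwise, let $\Sigma'$ be the union of the components which contain it, and $\Sigma''$ the union of the others. As $\Sigma\setminus S$ is smooth, $\Sigma'\cap\Sigma''$ is a proper analytic subgerm of $(S,x)$. But all the $Z_j$ through $x$ have dimension at least $d$, by Lemma \ref{lem1}. This contradicts Theorem \ref{thm=2} (i).

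Choose coordinates $(y,s)\in\C^{n-d}\times\C^d$ centered at $x$ with $S=\{y=0\}$, and put $p(y,s)=s$. For a covector $\xi$, let $\xi_y$ be its restriction to the fiber of $p$. The set $\Lambda$ is closed and conic, and its fiber at $x$ is the conormal space of $S$. Hence near $x$ we have
\begin{equation} \label{eq=nc}
|\xi|\le c\,|\xi_y|\quad\text{for all }\xi\in\Lambda,
\end{equation}
for some constant $c$. In particular, the fibers of $p$ are transversal to the strata.

Let $B=\{|y|\le\varepsilon\}$. For $\varepsilon$ small we have $R\Gamma(B\times\{0\},K)=K_x$. Moreover, by the curve selection lemma, $|y|^2$ has no critical point with $0<|y|\le\varepsilon$ on the intersection of any stratum with $p^{-1}(0)$. Fix such an $\varepsilon$. By \eqref{eq=nc} and the closedness of $\Lambda$, there is an open ball $P\subset\C^d$ around $0$ such that
\begin{equation} \label{eq=bd}
\xi_y\notin\C^*\cdot\partial|y|^2\quad\text{for all }\xi\in\Lambda\text{ lying over }\partial B\times P.
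\end{equation}
We identify $P$ with $\{0\}\times P\subset S$, and set
$$C_s=\Sigma\cap(B\times\{s\})\qquad(s\in P).$$
Then $C_s\setminus\{s\}$ is a smooth complex curve with boundary, possibly empty.

\begin{lem} \label{lem3}
The complex $E=Rp_*(K|_{B\times P})$ has locally constant cohomology on $P$, and $\chi(C_s)=1$ for all $s\in P$.
\end{lem}

\begin{proof}
By \eqref{eq=bd} and \cite{KS}, 5.4.14, each element of $SS(K\otimes\Q_{B\times P})$ has the form $\xi+\lambda\,\partial|y|^2$. Here $\xi\in\Lambda$, and $\lambda$ is a real number which is zero off $\partial B\times P$. Suppose that such a covector vanishes on the fiber of $p$. Then $\lambda=0$ by \eqref{eq=bd}, and $\xi=0$ by \eqref{eq=nc}. As $p$ is proper on $B\times P$, the first assertion follows from \cite{KS}, 5.4.4--5.4.5.

The trace of $h$ on $E_s=R\Gamma(C_s,K)$ is therefore independent of $s$. It equals $-1$ on $E_0=K_x$, and \eqref{eq=trace} gives the second assertion.
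\end{proof}

\begin{lem} \label{lem4}
The set $C_s$ is connected for all $s\in P$.
\end{lem}

\begin{proof}
Let $G$ be a connected component of the manifold with boundary $(\Sigma\setminus S)\cap(B\times P)$. We first show that $P\subset\overline G$.

The interior of $B$ contains no compact curve, so $G$ meets the boundary $\Sigma\cap(\partial B\times P)$. By \eqref{eq=nc} and \eqref{eq=bd}, the map $p$ is a proper submersion on this boundary. Hence $G$ meets $C_0$. As $|y|^2$ has no critical point on $C_0\setminus\{x\}$, we get $x\in\overline G$. Now $\overline G$ is analytic in the interior of $B\times P$, and its germ at $x$ is a union of components of $(\Sigma,x)$. By the claim in \ref{local} it contains $(S,x)$. So $\overline G$ contains all of $P$.

Let $\Omega$ be the set of points $z\in G$ such that the connected component of $C_{p(z)}$ containing $z$ does not meet $S$. We must show that $\Omega$ is empty. It is open, since $p$ is a proper submersion of manifolds with boundary near such a component.

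The pair $(\Sigma\setminus S,S)$ satisfies the Whitney conditions outside a proper closed analytic subset $A\subset P$. By Thom's first isotopy lemma, the pairs $(C_s,s)$ form a locally trivial family over $P\setminus A$. Thus $\Omega\setminus p^{-1}(A)$ is open and closed in the connected set $G\setminus p^{-1}(A)$, which is dense in $G$. If $\Omega$ were non-empty, it would therefore contain $G\setminus p^{-1}(A)$.

But $\overline G$ has pure dimension $d+1$ and contains $P$. So for $s\in P\setminus A$ the fiber of $\overline G$ over $s$ contains a curve through $s$. The other points of this curve near $s$ lie in $G\setminus\Omega$, a contradiction.
\end{proof}

\subsection{End of the proof of (ii)}
We show that the restriction morphism $E\to K|_P$ is an isomorphism. There is nothing to prove at $s$ if $C_s=\{s\}$.

Otherwise, let $\Delta_1,\dots,\Delta_r$ be the connected components of the normalization of $C_s$, and let $m_i$ be the number of preimages of $s$ in $\Delta_i$. Each $\Delta_i$ is a compact connected oriented surface with non-empty boundary, so $\chi(\Delta_i)\le1$. Since $s$ is the only possible singular point of $C_s$, Lemma \ref{lem4} gives $m_i\ge1$. By Lemma \ref{lem3},
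$$0=\chi(C_s)-1=\sum_i(\chi(\Delta_i)-m_i).$$
Hence every $\Delta_i$ is a disc, and $m_i=1$.

So $C_s\setminus\{s\}$ is a disjoint union of copies of $S^1\times(0,1]$. Any local system on such a space has vanishing cohomology with compact supports. By \eqref{eq=loc}, the map $R\Gamma(C_s,K)\to K_s$ is an isomorphism.

Together with Lemma \ref{lem3}, this proves that the cohomology sheaves of $K|_S$ are local systems. We conclude as in \cite{DMST}, 4.6. These local systems underlie mixed Hodge modules on $S$, hence variations of mixed Hodge structure \cite{S2}, and the semisimple part of $h$ acts on them. The Hodge numbers of its eigenspaces are constant, so $\Sp(f,x)$ is independent of $x\in S$.

Finally, by \eqref{eq=nc} a transversal slice $T$ is non-characteristic for $\OO_X(*D)$ near $x$. Then $\Sp(f,x)=(-t)^d\Sp(f|_T,x)$ by \cite{DMST}, Corollary 1.3; see \cite{DMS} for the normalization. This completes the proof of Theorem \ref{thm=1}. \qed

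\section{Proof of Theorem \ref{thm=3}}

\subsection{Proof of (i)}
We first take $n=5$, $d=1$ and
$$f=xu^2+2s^2uv+yv^2.$$
This polynomial is irreducible, and $\Sigma=\{u=v=0\}$. Inside $\Sigma$, with coordinates $(x,y,s)$, consider
$$\Delta=\{xy=s^4\}\quad\text{and}\quad S=\{x=y=s^2\}.$$
The curve $S$ is smooth and is contained in $\Delta$. It passes through the origin, which is the only singular point of $\Delta$, and there it is tangent to $\partial/\partial s$. So
$$D\setminus\Sigma,\qquad\Sigma\setminus\Delta,\qquad\Delta\setminus S,\qquad S$$
form a stratification of $D$. We check that it is a Thom stratification.

Let $\xi=\lim\kappa_k^2\,df(z_k)$, where $\kappa_k\in\C$ and $z_k\to z=(x,y,s)\in\Sigma$. Since $\partial_xf=u^2$ and $\partial_yf=v^2$, we may assume that $\kappa_k(u_k,v_k)$ converges to some $(a,b)\in\C^2$. Then
$$\xi|_{T_z\Sigma}=a^2dx+b^2dy+4s\,ab\,ds.$$
If $(a,b)=0$, then $\xi$ vanishes on $T_z\Sigma$.

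If $(a,b)\ne0$, then $\kappa_k\to\infty$, so $\kappa_k\partial_uf(z_k)$ and $\kappa_k\partial_vf(z_k)$ tend to $0$. This says that $(a,b)$ is in the kernel of
$$A=\begin{pmatrix}x&s^2\\ s^2&y\end{pmatrix}.$$
Hence $z\in\Delta=\{\det A=0\}$. For $z\ne0$ the matrix $A$ has rank one, and its adjugate is a nonzero multiple of $(a,b)^{t}(a,b)$. So $\xi|_{T_z\Sigma}$ is proportional to $d(\det A)$, and $\xi$ vanishes on $T_z\Delta$. For $z=0$ the covector $\xi$ vanishes on $\partial/\partial s$.

In all cases $\xi\in\Lambda$. This proves $W_0\subset\Lambda$. Taking $z_k\in D\setminus\Sigma$, it also proves condition (a) for the stratum $D\setminus\Sigma$.

The only other non-trivial instance of condition (a) is that of the pair $(\Delta\setminus S,S)$ at the origin. The conormal line of $\Delta$ in $\Sigma$ is spanned by $y\,dx+x\,dy-4s^3ds$, and on $\Delta$ we have $|s|^3\le|s|\max(|x|,|y|)$. So its limits at the origin vanish on $\partial/\partial s$, as required.

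We now compute the Milnor fibers. The polynomial $f$ is weighted homogeneous, so $F_0$ is homotopy equivalent to $\{f=1\}$. As in \cite{FB1}, we project to the variables in which $f$ is not linear. The map $(u,v,s)$ makes $\{f=1\}$ an affine line bundle over $(\C^2\setminus\{0\})\times\C$. Hence $F_0$ has the homotopy type of the $3$-sphere.

At a point $z\in S\setminus\{0\}$, the functions $U=\sqrt x\,(u+s^2v/x)$, $Y=y-s^4/x$ and $v$ are part of a coordinate system, and
$$f=U^2+Yv^2.$$
So $F_z$ is homotopy equivalent to the suspension of $\{Yv^2=1\}\simeq\C^*$, that is, to the $2$-sphere.

Thus $\chi(F_0)=0$ and $\chi(F_z)=2$, and the two spectra already differ at $t=1$. The multiplicity of $f$ is $3$ at the origin and $2$ at $z$.

For general $n$ and $d$, add to $f$ the squares of $n-d-4$ new variables, and then take the product with $\C^{d-1}$. The verification of the $a_f$-condition is unchanged, and both Milnor fibers are suspended $n-d-4$ times. \qed

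\begin{rk}
In this example the slices of $\Sigma$ are all contractible. The jump comes from the smaller stratum $\Delta$, whose slice $\{xy=s^4\}$ is a node for $s=0$ and an annulus for $s\ne0$. The trace formula \eqref{eq=trace} controls only $\Sigma$, so it does not detect this loop.
\end{rk}

\subsection{Proof of (ii)}
Let $Z\subset X$ be a reduced proper subvariety, and let $x\in Z\cap T$ belong to the Whitney stratum $S$.

Assume first $n\le3$. If $\dim S=0$, then $T=X$ near $x$. Otherwise every local irreducible component of $Z$ contains $S$, so near $x$ the subvariety $Z$ is either a smooth curve or a divisor. In the first case the multiplier ideals are powers of the ideal of $Z$, and \eqref{eq=res} is clear. The second case is \cite{DMST}, Theorem 1.2.

For $n\ge4$ it is enough, by taking products, to treat $n=4$. Let $X$ be a small neighborhood of the origin in $\C^4$, and let $Z$ be defined by
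$$y^2-x^3-sz=z^2-x^5y=0.$$
Let $S$ be the $s$-axis and $T=\{s=0\}$. As a set, $Z\cap\{x=0\}=S$.

At a point of $Z\setminus S$, write $x=\tau^4$ and $z=\tau^{13}w$. The equations become $y=\tau^6w^2$ and $w^4-1=s\tau w$. After multiplying $\tau$ by a fourth root of unity, we may assume that $w=w(s\tau)$ is the holomorphic root with $w(0)=1$. So $Z$ is parametrized by
$$(\tau,s)\mapsto(\tau^4,\ \tau^6w^2,\ \tau^{13}w,\ s).$$

The Jacobian minor of the two equations with respect to $(y,z)$ is
$$4yz-sx^5=\tau^{19}(4w^3-s\tau),$$
which does not vanish for $\tau\ne0$. Hence $Z\setminus S$ is smooth and transversal to $T$. The complete intersections $Z$ and $Z\cap T$ are generically reduced, and therefore reduced.

As $\tau\to0$, the tangent plane of $Z$ tends to the $(x,s)$-plane. Since $y$ and $z$ are $o(|x|)$, all limits of secants to $S$ lie in this plane. So $\{Z\setminus S,S\}$ is a Whitney stratification, and $T$ is transversal to it.

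On $T$, the monomial valuation with weights $(2,3,3)$ has log discrepancy $8$, and takes the value $6$ on both equations of $Z\cap T$. Therefore
\begin{equation} \label{eq=T}
\I(\alpha(Z\cap T))_0\ne\OO_{T,0}\quad\text{for }\alpha\ge4/3.
\end{equation}
We claim, on the other hand, that
\begin{equation} \label{eq=X}
\I(\alpha Z)_0=\OO_{X,0}\quad\text{for }\alpha<17/12.
\end{equation}

The action of $\C^*$ with weights $(2,3,3,3)$ degenerates the equations of $Z$ to $q-sz$ and $z^2$, where $q=y^2-x^3$. The log canonical threshold is lower semicontinuous \cite{DK}. So it is enough to show that
$$(|q-sz|^2+|z|^4)^{-\alpha}$$
is integrable near the origin for $1<\alpha<17/12$.

We integrate first over $|s|\le1$, $|z|\le1$. On the region $|z|\le|q|/2$ we have $|q-sz|\ge|q|/2$, and the integral is $O(|q|^{2-2\alpha})$. On the region $|z|\ge|q|/2$, integration over all $s\in\C$ gives a constant times $|z|^{2-4\alpha}$. Integration over $z$ then gives $O(|q|^{4-4\alpha})$. Both bounds are locally integrable in $(x,y)$, because $2\alpha-2$ is less than the log canonical threshold $5/6$ of $q$. This proves \eqref{eq=X}.

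By \eqref{eq=T} and \eqref{eq=X}, the restriction formula fails for $4/3\le\alpha<17/12$. This completes the proof of Theorem \ref{thm=3}. \qed

\end{document}
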